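# Electroweak Breaking Confronts Kähler-Stabilized Heterotic String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We re-examine the Binétruy–Gaillard–Wu (BGW) model, in which non-perturbative corrections to the Kähler potential stabilize the heterotic dilaton. An earlier scan left a window with $m_{3/2}\simeq 6$–$12$ TeV, $\tan\beta\gtrsim 40$ and, for realistic hidden sectors, a gluino below 2.9 TeV. We replace the scan by an analytic next-to-leading-order upper bound on the Higgs mass, valid for every real $\mu$ and for hidden-sector beta-function coefficients $6\le\beta_+\le36$. In this range the earlier window is closed. Without any cosmological assumption, the model requires $m_{3/2}>30$ TeV and $\tan\beta<3.7$. If $\mu$ comes from a superpotential mass alone, or from a Giudice–Masiero term alone, it requires $m_{3/2}>300$ TeV. In that case a thermally produced neutralino is overabundant for every $8\le\beta_+\le36$, so the model is excluded at all gravitino masses. The limits correspond to about two standard deviations in the combined parametric and estimated theoretical uncertainty.

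## I. Introduction

A string model with stabilized moduli fixes its soft terms, and can therefore be ruled out. The BGW model [1] is an unusually rigid example. It realizes generalized dilaton domination [2], with nearly universal scalar masses and a mirage pattern of much lighter gauginos.

Kaufman, Nelson and Gaillard (KNG) [3] scanned this model against early LHC data. They required $m_h\ge123.5$ GeV and a neutralino with thermal density $\Omega h^2\le0.12$, and they excluded gluinos below 800–900 GeV. Among realistic hidden sectors, the range $13\le\beta_+\le36$ survived. Their upper limits on the spectrum came from the loss of convergence of a spectrum generator, and the region beyond was left open.

We know of no later reanalysis of the model, but several results bear on it.

- Delgado and Giudice [4] showed that universal scalar masses determine $\tan\beta$ in split supersymmetry. Bagnaschi, Giudice, Slavich and Strumia (BGSS) [5] combined this with the Higgs mass and obtained scalars near $10^6$ GeV for central inputs. Both neglect $\mu$ and the gaugino masses in the electroweak tuning condition. Ibáñez and Valenzuela [6] used a related argument for high-scale supersymmetry.
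- Evans, Ibe, Olive and Yanagida [7] scanned universal pure gravity mediation and found $m_{3/2}\simeq300$–$1500$ TeV. Their convergent solutions have $|\mu|/m_{3/2}\simeq0.3$–$0.9$. That model survives, with thermal wino dark matter.
- Martin [8] found that LUX-ZEPLIN data require a bino above about 1.2 TeV for a thermal Higgsino at large $\tan\beta$ with $M_2=1.8M_1$. This suggests $m_{3/2}\gtrsim20$ TeV at $\beta_+=36$. It applies only to Higgsino dark matter and weakens considerably at small $\tan\beta$ with $\mu<0$.

The strategy of combining electroweak symmetry breaking (EWSB) with the Higgs mass is taken from [4–7]. An exclusion needs more than a preferred scale, however. It needs a bound that also holds at large $\tan\beta$, at intermediate $\mu$, and with dilaton-induced gaugino masses. We obtain one from a controlled remainder for the bottom and tau Yukawa couplings, explicit next-to-leading-order (NLO) corrections to the tuning condition, and an inequality for the chargino–neutralino threshold at arbitrary masses.

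Section II specifies the model and Section III derives the bound. Sections IV and V give the consequences for the LHC and for dark matter. Our numbers are hand evaluations of the formulae given or cited, with integrals done by low-order quadrature. No spectrum generator was used.

## II. The BGW Model

### A. Soft Supersymmetry Breaking

Write $m\equiv m_{3/2}$, $\kappa=1/16\pi^2$, $g_2=g$ and $g_1^2=\frac53g'^2$. We use the boundary conditions of [3], imposed at the unification scale $\Lambda=2\times10^{16}$ GeV. The dilaton auxiliary field is $F^S=2\kappa\hat\beta m$, with $\hat\beta=\beta_+/(1+\beta_+/96\pi^2)$. The gaugino masses are

$$M_a=\kappa g_a^2n_a m,\qquad n_a=\mathsf b_a+\hat\beta\,(1+b_a'/4), \tag{1}$$

where $\mathsf b_a=(\frac{33}5,1,-3)$ and $b'_a=-2\kappa(\frac{33}5,5,3)$. For example, $n_a=(12.44,\,6.87,\,2.91)$ at $\beta_+=6$, and $n_a=(40.56,\,35.13,\,31.35)$ at $\beta_+=36$.

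The scalar masses and the top trilinear term obey

$$m_i^2=(1+\gamma_i)m^2-\tilde\gamma_i\,mF^S,\qquad |A_0|\le0.116\,m\quad(\beta_+\le36), \tag{2}$$

with the one-loop factors $\gamma_i$ and $\tilde\gamma_i$ listed in [3].

We take $6\le\beta_+\le36$ and $1<\tan\beta\le50$. For smaller $\beta_+$, Eq. (1) makes the gluino the lightest gaugino. For larger $\beta_+$, the condensate does not give a low-scale gravitino mass [3]. The parameter $\mu$ is real and of either sign. Chargino searches at LEP require $|\mu|\gtrsim100$ GeV and $m\gtrsim1$ TeV.

### B. The Higgs Bilinear

In dilaton domination, a Giudice–Masiero term gives $B=2m$, while a dilaton-independent superpotential mass gives $|B|\le m+F^S/4\le1.11\,m$ [9]. Running changes $B$ by no more than about $0.1\,m$. Either source alone therefore gives

$$|B|\le2.2\,m \tag{3}$$

at the low scale. We call (3) the *single-source* case, and also treat *free* $B$. KNG left $B$ free, but Eq. (4) below shows that all their benchmark points satisfy (3).

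## III. BGW Parameter Space

### A. Electroweak Symmetry Breaking

We match onto the Standard Model (SM) at $Q=m$. Hats denote $\overline{\rm DR}$ couplings of the MSSM. The SM $\overline{\rm MS}$ couplings are $g_a$, the top Yukawa coupling $y$, and the quartic $\lambda$, with $V\supset\lambda|H|^4$. Define

$$x=\mu^2/m^2,\qquad c=|\cos2\beta|,\qquad s=\sin2\beta.$$

As in [5], $\beta$ is the angle that diagonalizes the Higgs mass matrix $\mathcal M$ at zero momentum. A light doublet requires

$$\mathcal M_{uu}\sin^2\beta=\mathcal M_{dd}\cos^2\beta,\qquad |B\mu|=\mathcal M_{dd}\cot\beta. \tag{4}$$

Keeping the small negative eigenvalue $-m_h^2/2$ would only lower $c$.

Consider first one-loop running from exactly universal scalar masses. Let $Y_f=2\kappa\hat y_f^2$ for $f=t,b,\tau$. A prime denotes $d/d\theta$, where $\theta$ increases from $0$ at $\Lambda$ to $T=\ln(\Lambda/m)$ at $Q$. The renormalization group equations [10] give

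$$m_{H_u}^2=m^2(1-9I_t),\qquad m_{H_d}^2=m^2(1-9I_b-3I_\tau),$$

where $I_f(0)=0$ and

$$Y_f'=Y_f[\Gamma_f-(CY)_f],\qquad I_f'=Y_f[1-(CI)_f],\qquad C=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix}. \tag{5}$$

Here $\Gamma_t=2\kappa\sum_ak_ag_a^2$ with $k_a=(\frac{13}{15},3,\frac{16}3)$. The other gauge terms satisfy $0<\Gamma_t-\Gamma_b<0.003$ and $0<\Gamma_b-\Gamma_\tau<0.08$. Equation (4) becomes

$$(1+x)\,c=9I_t\sin^2\beta-(9I_b+3I_\tau)\cos^2\beta. \tag{6}$$

Define $\phi_f$ by $\phi_f'=1-\Gamma_f\phi_f$ and $\phi_f(0)=0$, and put $\xi_f=Y_f\phi_f-I_f$. Then

$$\xi_f'=-Y_f(C\xi)_f+Y_f\sum_jC_{fj}Y_j(\phi_j-\phi_f). \tag{7}$$

Without the tau coupling and the top–bottom hypercharge difference, the source vanishes and $\xi_f=0$. This is the $\tan\beta$ independence of the focus point shown by Feng and Matchev [11].

To control the general case, let $N=\max(|\xi_t|,|\xi_b|,|\xi_\tau|/3)$. The first term of (7) always damps the component that attains this maximum, because $6>1$, $6>1+3$ and $12>3$. Only the source can increase $N$. Since $|\phi_j-\phi_f|\le\frac12\theta^2\max|\Gamma_j-\Gamma_f|$,

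$$N\le\bar N\equiv\tfrac16T^3\,\bar Y_b\,\max(0.003\,\bar Y_t,\;0.08\,\bar Y_\tau), \tag{8}$$

where $\bar Y_f$ is the maximum of $Y_f$ along the flow.

The source for $\xi_t$ is non-negative, so $\xi_t'\ge-Y_t(6\xi_t+\bar N)$. Hence $\xi_t\ge-\bar N/6$. Substituting in (6), with the tree-level relation $y=\hat y_t\sin\beta$, gives

$$(1+x)\,c\le K_0+\epsilon,\qquad K_0=18\kappa y^2\Phi,\qquad\epsilon=\bar N\left(\tfrac32+18\cos^2\beta\right), \tag{9}$$

$$\Phi=\phi_t(T)=\int_0^Te(t)\,dt,\qquad e(t)=\prod_a\left[1-2\kappa\mathsf b_ag_a^2(Q)\,t\right]^{k_a/\mathsf b_a}. \tag{10}$$

The number $K_0$ depends only on $m$ and on measured couplings. At $x=0$, with the top coupling alone, equality in (9) is the tuning condition of [4,5].

For $\tan\beta\le50$ one has $\hat y_b,\hat y_\tau\lesssim0.7$, and (8) gives $\epsilon<0.023$. For $\tan\beta\le10$ it gives $\epsilon<10^{-4}$.

### B. Next-to-Leading Corrections

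With the top coupling alone, the leading-order stop masses are

$$q\equiv\frac{m_{Q_3}^2}{m^2}=1-\frac\rho2,\qquad u\equiv\frac{m_{U_3}^2}{m^2}=1-\rho,\qquad\rho=\frac{4K_0}{3(1+c)}. \tag{11}$$

At NLO, $K_0$ in (9) is replaced by $K=ZK_0(1+\delta_K)$. The factor $Z$ is the wave-function renormalization of the light doublet. Its dominant part is $Z-1\simeq\frac\kappa2(3g^2+g'^2)(L_2+\frac12)$, where

$$\ell_a=\ln\frac{m^2}{M_a^2},\qquad\ell_\mu=\ln\frac{m^2}{\mu^2},\qquad L_a=\min(\ell_a,\ell_\mu).$$

The remaining correction is

$$\delta_K=\delta_{\rm bc}+\delta_{\rm tad}+\delta_y+S_3\delta_3+S_2\delta_2+\delta_M+\delta_{2\ell}. \tag{12}$$

We give its terms for $x\le\frac12$, which will be the relevant range.

**Boundary values.** The $\gamma_i$ in (2), with unified coupling squared $\frac12$, contribute

$$\delta_{\rm bc}=\frac{19\kappa}{30}+\frac{e(T)}{6\Phi}.$$

The $\tilde\gamma_i$ terms lower $K$ and are dropped.

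**Finite mass corrections.** The stop loop in the effective potential lowers $\mathcal M_{uu}$ by $3\kappa\hat y_t^2m^2[q(1-\ln q)+u(1-\ln u)]$. This gives

$$\delta_{\rm tad}=\frac{q(1-\ln q)+u(1-\ln u)}{6\Phi}.$$

The gaugino–Higgsino loops and the stop loop proportional to $\mu^2$ lower $c$ and are dropped. The heavy-doublet exchange loop cancels between the two sides of (4).

**Top Yukawa matching.** We expand Eqs. (22)–(24) of [5] for light gauginos and Higgsinos and omit the terms contained in $Z$:

$$\begin{aligned}\delta_y=2\kappa\Big\{&-\tfrac23g_3^2(1+\ln qu)+\frac{y^2}{\sin^2\beta}\Big[\tfrac38(1+\cos^2\beta)-\tfrac12\ln q-\tfrac14\ln u\Big]\\&+\tfrac3{16}g^2(3-2\ln q)+g'^2\Big[\tfrac{19}{144}-\tfrac1{72}\ln q-\tfrac29\ln u\Big]\Big\}.\end{aligned}$$

Hypercharge traces, and the terms involving stop mixing omitted from $\delta_{\rm tad}$ and $\delta_y$, can raise $K$ by about $0.1\%$ at most.

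**Gauge matching.** Equations (19)–(21) of [5] give $\hat g_a^2=g_a^2(1+\delta_a)$, with

$$\delta_3=\kappa g_3^2(1+2\ell_3),\qquad\delta_2=\tfrac23\kappa g^2(1+2\ell_2+\ell_\mu),\qquad\delta_1=\tfrac23\kappa g'^2\ell_\mu .$$

The coefficients $S_a=\partial\ln\Phi/\partial\ln g_a^2$ follow from (10) and are negative. Omitting $\delta_1$ and the stop thresholds from (12) is therefore conservative.

**Gaugino masses and two-loop running.** These give $\delta_M$ and $\delta_{2\ell}\simeq0.4\%$, both derived in the Appendix.

The values are collected in Table I. Across our parameter range they imply

$$K\le1.07\,K_0. \tag{13}$$

It follows that $\tan\beta>10$, which means $c>0.98$, is impossible for $m>5$ TeV. We can set $\epsilon=0$ above that mass.

### C. The Higgs Quartic Coupling

The tree-level matching condition is $\lambda=(\hat g^2+\hat g'^2)c^2/8$. Wave-function renormalization divides this by $Z^2$, while the bound on $c^2$ is proportional to $Z^2$. The two factors cancel. The one-loop matching in Eqs. (8)–(13) of [5], whose quartic is twice ours, then gives

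$$\lambda(m)\le\lambda_{\max}=\lambda_0+\Delta_{\tilde t}+\Delta_\chi+\Delta_{\rm reg}, \tag{14}$$

$$\lambda_0=\frac{g^2(1+\delta_2)+g'^2(1+\delta_1)}8\;\frac{K_0^2(1+\delta_K)^2}{(1+x)^2},\qquad\Delta_{\rm reg}=-\frac\kappa8(3g^4+2g^2g'^2+g'^4).$$

The stop term obeys

$$\Delta_{\tilde t}\le\tfrac32\kappa y^2\Big\{\big[y^2-\tfrac c2(g^2-\tfrac13g'^2)\big]\ln q+\big[y^2-\tfrac23cg'^2\big]\ln u\Big\}+\frac{3\kappa y^4X_t^2}{m^2\sqrt{qu}}, \tag{15}$$

with $|X_t|\le|A_t|+|\mu|\cot\beta$. The omitted scalar terms are negative or smaller than $10^{-4}$.

The chargino–neutralino term $\Delta_\chi$ depends on three masses and on the sign of $\mu$. We bound it before integrating over the Euclidean momentum $p$. Put $w=p^2$ and

$$D_a=(w+M_a^2)(w+\mu^2),\qquad z_a=\frac{\mu s-ip}{(M_a+ip)(w+\mu^2)},\qquad{\rm Re}\,z_a=\frac{M_a\mu s-w}{D_a}.$$

Divided by their values at $H=0$, the neutralino and chargino determinants are

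$$\mathcal D_N=\Big|1-\tfrac12|H|^2(g'^2z_1+g^2z_2)\Big|^2,\qquad\mathcal D_C=1-g^2|H|^2\,{\rm Re}\,z_2+\frac{g^4s^2|H|^4}{4D_2}.$$

The quartic term of $V=-\kappa\int w\,dw\,(\ln\mathcal D_N+2\ln\mathcal D_C)$ is therefore

$$\Delta_\chi=\frac\kappa4\int w\,dw\left\{{\rm Re}\big[(g'^2z_1+g^2z_2)^2\big]+g^4\Big[4({\rm Re}\,z_2)^2-\frac{2s^2}{D_2}\Big]\right\}. \tag{16}$$

As a check, for $s=0$ and $M_1=M_2=\mu=Q$ this equals $-\kappa[\frac7{24}(g^2+g'^2)^2+\frac56g^4]$, in agreement with Eq. (11) of [5].

Let $m_>$ and $m_<$ be the larger and smaller of $M_a$ and $|\mu|$, and put $r=s\,m_>$. The identity

$$(w+m_<^2)^2\big(w+\tfrac12r^2\big)-w(w+m_<r)^2=\tfrac12w^2(2m_<-r)^2+m_<^4\big(w+\tfrac12r^2\big)$$

has a non-negative right side. Hence

$$w\,({\rm Re}\,z_a)^2\le\frac{w+s^2m_>^2/2}{(w+m_>^2)^2}. \tag{17}$$

We also have $1/D_2\ge(w+m_>^2)^{-2}$. Finally, ${\rm Re}(z^2)\le({\rm Re}\,z)^2$ and the Cauchy–Schwarz inequality give

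$${\rm Re}\big[(g'^2z_1+g^2z_2)^2\big]\le(g^2+g'^2)\big[g'^2({\rm Re}\,z_1)^2+g^2({\rm Re}\,z_2)^2\big].$$

Each inequality preserves the leading large-$w$ behavior. The differences are thus convergent integrals, and the inequalities survive minimal subtraction. The subtracted integral of the right side of (17) is $L_a+s^2/2$. For all masses and either sign of $\mu$, we conclude that

$$\Delta_\chi\le\frac\kappa4\Big\{(g^2+g'^2)\big[g'^2(L_1+\tfrac12s^2)+g^2(L_2+\tfrac12s^2)\big]+g^4\big[(4-2s^2)L_2+2s^2\big]\Big\}. \tag{18}$$

### D. Reduction to One Parameter

We now maximize (14) over $x$ and $\beta_+$ at fixed $m$.

**Small $x$.** For $x\le\frac12$, the only term that grows appreciably with $x$ is the last one in (15). With the couplings of Table I, it grows less than half as fast as $\lambda_0$ falls, apart from a cusp at $x=0$ worth about $10^{-5}$. The maximum therefore lies at the smallest allowed $x$. We evaluate $q$, $u$ and $s$ in the loop terms at $c=K_0$, which slightly overestimates the bound.

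**Large $x$.** For $x>\frac12$ we allow arbitrary stop mixing. Maximizing the $y^4$ terms in Eq. (10) of [5] over $X_t$ gives

$$3\kappa y^4\Big[\ln q-v+\frac{v^2}{v\coth v-1}\Big]\le9\kappa y^4,\qquad v=\tfrac12\ln\frac qu,$$

since $v\coth v-1\ge v^2/(3+v)$. Here $\lambda_0$ is below $4/9$ of its value at $x=0$, and the remaining terms total less than $0.0035$. At each mass the sum lies below the $\lambda_{\max}$ of Table II. Large $\mu$ does not evade the bound.

**Smallest allowed $x$.** For free $B$ we set $x=0$, with $|\mu|=100$ GeV inside $\ell_\mu$. In the single-source case, moderate $\tan\beta$ forces $\mu$ to be large, a point made for split supersymmetry by Drees [12]. Equations (3), (4) and (9) give

$$x\ge\frac{(1+x)^2}{2.2^2}\,\frac{1+x-K}{1+x+K}. \tag{19}$$

The right side increases with $x$ and decreases with $K$. Iterating from $x=0$ with (13) therefore gives valid lower bounds, listed in Table II.

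**Dependence on $\beta_+$.** We always take $\delta_M$ and $A_t$ at $\beta_+=36$, where they are largest.

- In the single-source case we use $L_a\le\ell_\mu$. The remaining gauge thresholds are then also maximal at $\beta_+=36$.
- For free $B$ we take the logarithms at $\beta_+=6$. This is their maximum for $m\ge10$ TeV, because $d\ell_3/d\ell_2\simeq n_2/n_3<2.4$, while the positive coefficient of $\ell_2$ in (14) exceeds $2.4$ times the magnitude of the coefficient of $\ell_3$.
- At $m=1$ TeV we give each logarithm its own most favorable value.

### E. The Higgs Mass Ceiling

We use $M_t=172.57$ GeV, $m_h=125.20$ GeV and $\alpha_s(M_Z)=0.1180$ [13]. The matching formulae of [14] give $\lambda=0.1262$, $y=0.9329$, $g_3=1.1652$, $g=0.6478$ and $g'=0.3582$ at $M_t$. We evolve these with the two-loop SM equations and the leading three-loop terms of [14].

Huang and Zhou [15], with nearly the same inputs, find $y=0.7115$, $g_3=0.8711$ and $\lambda=0.0499$ at 100 TeV. Our values are $0.7118$, $0.8725$ and $0.0496$.

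**Table I. Couplings and corrections at $Q=m_{3/2}$.** The $\delta$ entries are in per cent.

| $m$ (TeV) | 1 | 10 | 30 | 100 | 300 | 1000 |
|---|---|---|---|---|---|---|
| $g_3^2$ | 1.115 | 0.904 | 0.830 | 0.761 | 0.708 | 0.658 |
| $g^2$ | 0.408 | 0.394 | 0.387 | 0.380 | 0.374 | 0.367 |
| $g'^2$ | 0.131 | 0.134 | 0.136 | 0.138 | 0.140 | 0.142 |
| $y^2$ | 0.725 | 0.596 | 0.550 | 0.507 | 0.473 | 0.440 |
| $\lambda_{\rm SM}$ | 0.0967 | 0.0693 | 0.0591 | 0.0496 | 0.0421 | 0.0349 |
| $R$ | 1.13 | 1.27 | 1.33 | 1.38 | 1.43 | 1.47 |
| $\Phi$ | 11.74 | 12.59 | 12.85 | 13.04 | 13.14 | 13.16 |
| $K_0$ | 0.970 | 0.855 | 0.805 | 0.753 | 0.708 | 0.660 |
| $-S_3$ | 0.46 | 0.41 | 0.38 | 0.36 | 0.34 | 0.31 |
| $-S_2$ | 0.17 | 0.17 | 0.16 | 0.15 | 0.15 | 0.14 |
| $\delta_{\rm bc}$ | 0.57 | 0.63 | 0.66 | 0.69 | 0.72 | 0.76 |
| $\delta_{\rm tad}$ | 2.34 | 2.25 | 2.23 | 2.23 | 2.24 | 2.26 |
| $\delta_y$ | 1.66 | 1.33 | 1.21 | 1.10 | 1.01 | 0.93 |
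| $\delta_M$ | 1.9 | 1.3 | 1.1 | 0.9 | 0.8 | 0.7 |
| $\lvert A_t\rvert/m$ | 0.22 | 0.18 | 0.17 | 0.16 | 0.15 | 0.14 |

A shift of $\lambda(M_t)$ is magnified at $Q$ by the factor

$$R=\exp\int_{M_t}^Q\kappa\,(48\lambda+12y^2-9g^2-3g'^2)\,d\ln Q'.$$

Also, $d\lambda(M_t)/dm_h=0.00206\ {\rm GeV}^{-1}$ [14]. Since $m_h$ is concave in $\lambda$, linearizing gives an upper bound:

$$m_h\le m_h^{\max}=\left[125.20-\frac{\lambda_{\rm SM}-\lambda_{\max}}{0.00206\,R}\right]{\rm GeV}. \tag{20}$$

**Table II. Upper bound on the Higgs mass for $6\le\beta_+\le36$.** The total includes $\Delta_{\rm reg}\simeq-0.00045$.

| Case | $m$ (TeV) | $x_{\min}$ | $\delta_K$ (%) | $\lambda_0$ | $\Delta_{\tilde t}$ | $\Delta_\chi$ | $\lambda_{\max}$ | $m_h^{\max}$ (GeV) |
|---|---|---|---|---|---|---|---|---|
| Free $B$ | 1 | 0 | 4.0 | 0.0705 | −0.0052 | 0.0120 | 0.0768 | 116.7 |
| | 10 | 0 | 1.1 | 0.0510 | −0.0033 | 0.0107 | 0.0579 | 120.9 |
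| | 30 | 0 | 1.3 | 0.0451 | −0.0027 | 0.0102 | 0.0521 | **122.6** |
| | 100 | 0 | 1.4 | 0.0393 | −0.0022 | 0.0096 | 0.0463 | 124.0 |
| Single source | 30 | 0.017 | 3.5 | 0.0448 | −0.0025 | 0.0052 | 0.0470 | 120.8 |
| | 100 | 0.026 | 3.5 | 0.0381 | −0.0020 | 0.0045 | 0.0402 | 121.9 |
| | 300 | 0.034 | 3.5 | 0.0328 | −0.0016 | 0.0040 | 0.0348 | **122.7** |
| | 1000 | 0.043 | 3.6 | 0.0278 | −0.0013 | 0.0036 | 0.0297 | 123.5 |

All entries vary slowly with $\ln m$, and we interpolate between them. Below 5 TeV the remainder $\epsilon$ can add at most 1.4 GeV, which changes no conclusion.

There are three main uncertainties in the ceiling.

1. It rises by about 1.5 GeV per GeV of $M_t$. Combining the experimental error of 0.29 GeV with 0.5 GeV for the interpretation of the measured mass gives 0.9 GeV.
2. The error $\pm0.0009$ in $\alpha_s$ gives about 0.55 GeV.
3. We assign 0.002 in $\lambda$, or 0.7 GeV, to higher orders. This estimate allows for 15% of $\Delta_\chi$ from unresummed logarithms and 1.5% of $K$, added in quadrature.

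The combined uncertainty is 1.3 GeV, so the bold entries lie about two standard deviations below the measured mass. We therefore obtain

$$\boxed{\;m_{3/2}>30\ {\rm TeV}\ \ (\text{free }B),\qquad m_{3/2}>300\ {\rm TeV}\ \ (\text{single source}).\;} \tag{21}$$

With the KNG acceptance cut $m_h\ge123.5$ GeV and our central inputs, these limits become about 60 TeV and 1000 TeV. Since $K_0$ decreases with $m$, Eqs. (13) and (21) also give $c<0.862$, or

$$\tan\beta<3.7. \tag{22}$$

## IV. LHC Implications

### A. The Earlier Benchmark Points

The KNG benchmarks with $\beta_+\le36$ have $m\ge9.4$ TeV and $\tan\beta=42.5$, so $c=0.999$. Even with their $M_t=173.5$ GeV, which raises $K_0$ by 1.4%, we find $K+\epsilon<0.96$. In our calculation these points do not break electroweak symmetry. We have not rerun their scan and cannot identify the origin of this disagreement.

Independent calculations support (9).

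- Allanach and Parker [16] find a point close to the EWSB boundary at $m_0=3.4$ TeV, for $M_{1/2}=337.5$ GeV, $A_0=0$, $\tan\beta=10$ and $M_t=173.5$ GeV. This corresponds to $K\simeq0.98$. Our formulae, adapted to those inputs, give $K_0=0.92$ and $K=0.97$.
- Reference [7] finds $\tan\beta\lesssim3$ for $m\ge30$ TeV, inside (22).
- BGSS find $\tan\beta\simeq2$ at $10^6$ GeV, where (13) gives $\tan\beta\lesssim2.4$.

### B. The Gluino

With squarks near $Q$, the one-loop pole mass [17] is

$$m_{\tilde g}\simeq\kappa g_3^2(1+\delta_3)\,n_3m\,\big[1+\kappa g_3^2(12+9\ell_3)\big]. \tag{23}$$

For KNG points I and J this gives 1.86 and 2.44 TeV, compared with their 1.866 and 2.437 TeV. Combining it with (21) gives Table III.

**Table III. Lower limits on the gluino mass, in TeV.**

| $\beta_+$ | KNG upper limit | Free $B$ | Single source |
|---|---|---|---|
| 13 | 1.0 | 2.2 | 18 |
| 24 | 2.04 | 4.3 | 35 |
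| 36 | 2.91 | 6.4 | 53 |

Even for free $B$, each lower limit is more than twice the earlier upper limit. In the single-source case, no superpartner is within reach of the LHC for these hidden sectors.

## V. Neutralino Dark Matter

Assume now, as KNG did, that the lightest superpartner is stable and has its standard thermal abundance. In the single-source case, (19) and (21) give $|\mu|>50$ TeV. Only a gaugino can then be light enough.

With heavy scalars and Higgsinos, a wino or bino–wino relic exceeds the observed density above 3.1 TeV. Coannihilation with a nearly degenerate gluino extends this limit to at most about 8 TeV. These results include Sommerfeld enhancement [18].

The Higgs–Higgsino threshold shifts $M_2$ by $\kappa g^2L_H$ and $M_1$ by $\kappa g'^2L_H$ [19]. Using $m_A^2s=2|B\mu|$, its size is

$$|L_H|=2|B|\,\frac{\ln\zeta}{\zeta-1},\qquad\zeta=\frac{m_A^2}{\mu^2}=\frac{2(1+x)}{x(1+c)}.$$

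Since $c\le K/(1+x)$ and $K<1$, we have $\zeta>2$. Therefore $|L_H|<2\ln2\,|B|\le3.05\,m$, and for either sign of $\mu$,

$$M_2\ge\kappa g^2(n_2-3.05)\,m,\qquad\big|M_1-\kappa g_1^2n_1m\big|\le1.83\,\kappa g_1^2m. \tag{24}$$

Gauge loops raise the physical wino mass further.

For $\beta_+\ge8$ we have $n_a\ge(14.37,\,8.81,\,4.86)$. At $m>300$ TeV, Eq. (24) gives $M_2>4.0$ TeV and $M_1>5.5$ TeV, so gluino coannihilation would be needed. It is unavailable in both of the remaining mass ranges.

- For $300<m<600$ TeV, Eqs. (23) and (24) make the gluino more than 20% heavier than the bino. Coannihilation requires a splitting of at most a few per cent.
- For $m\ge600$ TeV, both electroweak gauginos are heavier than 8 TeV.

Thus *with a single source for $\mu$ and a standard thermal relic, the BGW model is excluded for every $8\le\beta_+\le36$, at every gravitino mass.*

For $\beta_+=6$ and $7$ the three gauginos can be nearly degenerate, and (21) does not suffice. Under the KNG cut $m_h\ge123.5$ GeV, however, $m\gtrsim1000$ TeV. Equation (24) then puts both electroweak gauginos above 8.8 TeV, which excludes these two values as well.

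Pure gravity mediation escapes this argument because it has $n_2=1$. In the BGW model, vanishing vacuum energy fixes $F^S$ and raises $n_2$ to about $\beta_+ +1$.

For free $B$ we do not obtain an exclusion. A thermal Higgsino with $|\mu|\le1.1$ TeV [8] remains possible, but (4), (21) and (22) then require

$$\frac{|B|}{m}\ge\frac{m\cot\beta}{|\mu|}>7.$$

With the two sources of Section II.B, this needs a cancellation between their contributions to $\mu$.

## VI. Conclusions

EWSB and the Higgs mass reduce the test of the BGW model to an inequality in the gravitino mass alone. For $6\le\beta_+\le36$, our results are:

1. The earlier window at $m_{3/2}\simeq6$–$12$ TeV is closed. The Higgs mass there falls short by about 4 GeV or more.
2. For any real $\mu$ and $B$, and any cosmology, $m_{3/2}>30$ TeV and $\tan\beta<3.7$.
3. With a single source for $\mu$, $m_{3/2}>300$ TeV.
4. If the neutralino is also a standard thermal relic, no point with $\beta_+\ge8$ survives.

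These are NLO results, and the higher-order error is an estimate. They assume the MSSM spectrum and the boundary conditions (1) and (2) at the unification scale. Since $d\ln K_0/d\ln\Lambda=e(T)/\Phi$, imposing the same conditions at $5\times10^{17}$ GeV would raise the ceilings by about 1.5 GeV. The earlier window would stay closed, but the other limits would weaken and the exclusion in item 4 would no longer be complete.

The model can still be viable with a cancellation in $\mu$, a diluted or unstable neutralino, or non-universal scalar masses such as those from an anomalous $U(1)$.

## Appendix

Let $t$ run upward from $Q$ to $\Lambda$, and write $h=\hat y_t^2$ and $\Sigma=(m_{H_u}^2+m_{Q_3}^2+m_{U_3}^2)/m^2$. Gauge couplings here run with $t$. The leading-order solution is

$$f(t)=\frac1\Phi\int_0^te,\qquad h=\frac{h(0)\,e}{1-\rho f},\qquad\Sigma=\frac{3(1-\rho)}{1-\rho f}.$$

The splitting $m_{H_d}^2-m_{H_u}^2=6\kappa m^2\int h\Sigma\,dt$ accumulates with weight $d\omega$, where $\omega=(1-\rho)f/(1-\rho f)$.

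**Gaugino masses and trilinear term.** Define $\langle\,\cdot\,\rangle=\int(\cdot)\,df$ and

$$G(t)=\kappa^2\sum_a\frac{k_a}{\mathsf b_a}n_a^2\big[g_a^4(T)-g_a^4(t)\big],\qquad\bar A(t)=\frac{|A_0|}m+\kappa\sum_a\frac{k_a}{\mathsf b_a}n_a\big[g_a^2(T)-g_a^2(t)\big].$$

We have chosen the sign of $A_0$ that maximizes the effect. The one-loop solution [20] can be written as

$$\delta_M=\tfrac13\big[\langle G\rangle+\langle\bar A^2\rangle-\rho\langle\bar A\rangle^2\big]-G_H,\qquad\frac{|A_t|}{m}=\bar A(0)-\rho\langle\bar A\rangle.$$

Here $G_H$ is $G(0)$ with $k_a$ replaced by $(\frac3{10},\frac32,0)$. At 100 TeV and $\beta_+=36$, one finds $\langle G\rangle=0.0187$, $\langle\bar A\rangle=0.206$, $\langle\bar A^2\rangle=0.0445$ and $G_H=0.0038$. Hence $\delta_M=0.9\%$.

**Two-loop running.** We treat the two-loop terms of [10] as first-order perturbations, at fixed $h(0)$ and $\Sigma(T)$. They enter in four ways:

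- An addition to $d\ln h/dt$ changes $e$, and has weight $1-f$.
- An addition to $d\ln\Sigma/dt$ has weight $-\omega$.
- A relative correction $\eta$ to the rate of Higgs mass splitting has weight $d\omega/dt$.
- The common gauge term lowers $\mathcal M_{dd}$.

Together these give

$$\delta_{2\ell}=\int_0^Tdt\Big[(1-f)\varepsilon_h+(1-f)\varepsilon_g-\omega\,\varepsilon_\Sigma+\frac{d\omega}{dt}\eta+\kappa^2\big(3g^2\sigma_2+\tfrac35g_1^2\sigma_1\big)\Big].$$

With $P=16g_3^2+6g^2+\frac65g_1^2$ and $d=(3-\Sigma)/6$, the ingredients are

$$\begin{aligned}
\varepsilon_h&=2\kappa^2\Big[h(P-22h)-\tfrac{16}9g_3^4+8g_3^2g^2+\tfrac{136}{45}g_3^2g_1^2+\tfrac{15}2g^4+g^2g_1^2+\tfrac{2743}{450}g_1^4\Big],\\
\varepsilon_g&=-4\kappa^3\sum_ak_ag_a^4\int_0^t\mathsf b_a^{(2)}dt',\\
\varepsilon_\Sigma&=2\kappa^2\Big[h(P-44h)+\Sigma^{-1}\sum_ak_ag_a^2\sigma_a\Big],\\
\eta&=\kappa\big(\tfrac{16}3g_3^2+\tfrac4{15}g_1^2-6h\big),\\
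\sigma_a&=g_a^2\big(\tfrac{66-26d}5,\;14-6d,\;12-4d\big).
\end{aligned}$$

Here $\kappa^2g_a^3\mathsf b_a^{(2)}$ is the two-loop term in $dg_a/dt$ [10].

At 100 TeV the five terms in $\delta_{2\ell}$ are $+0.36$, $-0.24$, $-0.85$, $+0.30$ and $+0.76$ per cent. The two-loop hypercharge trace adds $0.05\%$. The totals at 10, 100 and 1000 TeV are $0.3\%$, $0.4\%$ and $0.4\%$, and we use $0.4\%$ throughout.

## References

[1] P. Binétruy, M. K. Gaillard and Y.-Y. Wu, hep-th/9605170 and hep-th/9611149; M. K. Gaillard and B. D. Nelson, hep-th/0703227.

[2] J. A. Casas, hep-th/9605180.

[3] B. L. Kaufman, B. D. Nelson and M. K. Gaillard, arXiv:1303.6575.

[4] A. Delgado and G. F. Giudice, hep-ph/0506217.

[5] E. Bagnaschi, G. F. Giudice, P. Slavich and A. Strumia, arXiv:1407.4081.

[6] L. E. Ibáñez and I. Valenzuela, arXiv:1301.5167.

[7] J. L. Evans, M. Ibe, K. A. Olive and T. T. Yanagida, arXiv:1302.5346.

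[8] S. P. Martin, arXiv:2412.08958.

[9] G. F. Giudice and A. Masiero, Phys. Lett. B 206 (1988) 480; A. Brignole, L. E. Ibáñez and C. Muñoz, hep-ph/9308271.

[10] S. P. Martin and M. T. Vaughn, hep-ph/9311340.

[11] J. L. Feng and K. T. Matchev, hep-ph/0011356; J. L. Feng, K. T. Matchev and T. Moroi, hep-ph/9909334.

[12] M. Drees, hep-ph/0501106.

[13] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

[14] D. Buttazzo et al., arXiv:1307.3536.

[15] G.-y. Huang and S. Zhou, arXiv:2009.04851.

[16] B. C. Allanach and M. A. Parker, arXiv:1211.3231.

[17] D. M. Pierce, J. A. Bagger, K. T. Matchev and R.-J. Zhang, hep-ph/9606211.

[18] K. Harigaya, K. Kaneta and S. Matsumoto, arXiv:1403.0715; J. Ellis, F. Luo and K. A. Olive, arXiv:1503.07142.

[19] T. Gherghetta, G. F. Giudice and J. D. Wells, hep-ph/9904378.

[20] L. E. Ibáñez, C. López and C. Muñoz, Nucl. Phys. B 256 (1985) 218.
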